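\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\INPUT}{\item[{\bf Input:}]}
\newcommand{\OUTPUT}{\item[{\bf Output:}]}

\begin{document}

\title{\Large A Short Proof for Thin Trees and the Asymmetric Traveling Salesman Problem on Graphs with Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Oveis Gharan and Saberi on thin trees and the asymmetric traveling salesman problem in graphs of bounded genus. The proof lowers their bound for genus $\gamma$ from $O(\sqrt\gamma\log\gamma)$ to $O(\sqrt\gamma)$, and a variant lowers their planar approximation factor from $22.5$ to $5$.
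\end{abstract}

\section{Introduction}

We present a short proof that the Asymmetric Traveling Salesman Problem (ATSP) has a constant factor approximation algorithm on graphs of bounded genus. The result is due to Oveis Gharan and Saberi~\cite{OS}, and it has two parts. First, a $k$-edge connected graph on the orientable surface of genus $\gamma$ has a spanning tree that uses at most an $O(\sqrt\gamma\log\gamma)/k$ fraction of every cut. Such a tree is called \emph{thin}. Second, a solution of the Held-Karp relaxation whose support embeds in that surface can be rounded to a tour at a loss of a factor $O(\sqrt\gamma\log\gamma)$. For a planar support on $n$ vertices the factor is $22.5(1+1/n)$. The tree and the tour can both be found in polynomial time.

We prove both parts with $O(\sqrt\gamma)$ in place of $O(\sqrt\gamma\log\gamma)$, for non-orientable surfaces as well, and with the planar factor $22.5$. The only outside ingredients are Euler's formula and standard facts about circulations.

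The original proof selects the middle edges of long \emph{threads} of the dual graph, which are paths whose inner vertices have degree two. To find such threads, it first cuts the surface along short dual cycles until the dual has large girth, and then applies a girth bound of Galluccio, Goddyn and Hell~\cite{GGH}. To control costs, it rounds the fractional solution to a multigraph and extracts many disjoint thin trees. Erickson and Sidiropoulos~\cite{ES} avoid cutting the surface. They repeatedly contract a \emph{ribbon} of homotopic parallel edges, applying Euler's formula to each contracted embedding, until a thin forest with $O(\gamma)$ components is reached. They control costs by the same repeated extraction, and join the components with an algorithm for general ATSP. This gives the better ratio $O(\log\gamma/\log\log\gamma)$, also on non-orientable surfaces, but it does not produce a thin spanning tree.

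Bounds independent of the genus are now known, by much longer arguments. Svensson, Tarnawski and V\'egh~\cite{STV} gave a constant factor for general ATSP, and Vygen~\cite{Vygen} brought it below $15$; see also~\cite{HY}. Two recent manuscripts of OpenAI~\cite{OpenAI} give $O(1/k)$-thin trees in all graphs, building on the hierarchies of Anari and Oveis Gharan and on the Marcus-Spielman-Srivastava theorem. We use none of these results.

We keep from~\cite{OS} the idea of selecting well separated edges from long dual threads. The idea of stopping with a few components and joining them afterwards appears in both~\cite{OS} and~\cite{ES}, and the passage from a thin tree to a tour is that of Asadpour et al.~\cite{AGMOS}. Two observations make the remaining machinery unnecessary.

The first is that the embedding can be discarded once the dual is formed. We delete long threads from the dual, as an abstract graph, until none is left, and we ignore short cycles. Every cut that we have missed survives in the remaining graph, where it consists of many short threads. But the remaining graph has few threads, by Euler's formula for the \emph{original} embedding. This one count replaces the surgery and the girth bound of~\cite{OS}, and the ribbons of~\cite{ES}.

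The second is that any edge in the middle third of a thread will do, so we may take the cheapest one. A single pass then controls cuts and cost together, directly for fractional weights. The planar factor comes out as exactly $22.5$. In~\cite{OS} the calculation is carried out for $30$, and $22.5$ is attributed to a modification that is not described; it may well be this one.

Section~\ref{sec:thin} constructs a thin set of edges, Section~\ref{sec:count} counts its components, and Section~\ref{sec:final} derives the two theorems. Appendix~\ref{sec:planar}, which the main proof does not need, shows that in the plane one can skip thin trees altogether. A parity argument rounds the fractional solution at a loss of a factor $5$. We have not found this bound in the literature.

\section{Preliminaries}

Graphs may have loops and parallel edges. A loop adds two to the degree of its vertex, and a loop or a pair of parallel edges counts as a cycle. Let $G=(V,E)$ have $n\ge2$ vertices, \emph{weights} $y_e>0$ and \emph{costs} $c_e\ge0$. A \emph{cut} is the set $\delta(U)$ of edges with exactly one end in $U$, where $\emptyset\ne U\subsetneq V$. We call $G$ \emph{$k$-edge connected}, for a real $k>0$, if $y(\delta(U))\ge k$ for every cut. The unweighted notions are the case $y\equiv1$.

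\begin{definition}
A set $F\subseteq E$ is \emph{$\alpha$-thin} if $|F\cap\delta(U)|\le\alpha\,y(\delta(U))$ for every cut. It is \emph{$\alpha$-cheap} if $c(F)\le\alpha\sum_{e\in E}c_ey_e$.
\end{definition}

In ATSP we are given nonnegative arc costs $c$ on a vertex set $V$, and we seek a cheapest \emph{tour}, that is, a closed walk through all the vertices. Under the triangle inequality a tour can be shortcut to a Hamiltonian cycle at no extra cost. Write $\delta^+(U)$ and $\delta^-(U)$ for the arcs leaving and entering $U$. The Held-Karp relaxation minimizes $c(x)=\sum_ac_ax_a$ subject to
\begin{equation}\label{eq:HK}
x\ge0,\qquad x(\delta^+(U))=x(\delta^-(U))\ge1\quad\text{for all }\emptyset\ne U\subsetneq V.
\end{equation}
We will not need the usual extra constraints $x(\delta^+(v))=1$. So if the input is a digraph of bounded genus, we can solve~\eqref{eq:HK} on its own arcs. The \emph{support} of $x$ is the graph with one edge, of weight $x_a$ and cost $c_a$, for each arc $a$ with $x_a>0$. Opposite arcs give parallel edges, which does not affect the genus. By~\eqref{eq:HK} the support is $2$-edge connected.

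We use two facts about circulations~\cite{Schrijver}. Hoffman's theorem says that, for real bounds $\ell\le u$ on the arcs, a circulation $z$ with $\ell\le z\le u$ exists if and only if $\ell(\delta^-(U))\le u(\delta^+(U))$ for all $U\subseteq V$. Also, if $\ell$ is integral and some circulation $z\ge\ell$ exists, then a cheapest such circulation can be chosen integral and found in polynomial time.

\subsection{Surfaces and the dual graph}

We measure a surface by its Euler genus $g$, which equals $2\gamma$ for the orientable surface of genus $\gamma$. As in~\cite{OS}, the algorithms receive an embedding of $G$. For a fixed surface one can be computed in linear time~\cite{Mohar}. Since $G$ is connected, we may assume without increasing $g$ that every face is a disk~\cite{MT}.

The dual $G^*$ is a connected graph with one vertex for each face, and we identify its edges with those of $G$. We regard each edge $e$ of $G^*$ as a closed segment of \emph{length} $y_e$, so that we can speak of points of $G^*$ and distances between them. The main proof uses the embedding only through the following two facts.
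\begin{itemize}
\item[(D1)] $|E|-|V(G^*)|=n-2+g$.
\item[(D2)] Every cut of $G$ is an edge-disjoint union of cycles of $G^*$.
\end{itemize}
The first is Euler's formula. For the second, the boundary of a face is a closed walk and so crosses a cut an even number of times. Hence the cut has even degree at every vertex of $G^*$.

\section{Constructing a thin set}\label{sec:thin}

A \emph{thread} of a graph $K$ is a path or a cycle, with at least one edge, whose inner vertices have degree two in $K$. In the case of a cycle, one designated vertex serves as both ends and the others are inner. Threads need not be maximal. A cycle of $K$ that contains one edge of a thread contains the whole thread.

\begin{algorithm}[ht]
\caption{Deletes long threads from the dual}\label{alg}
\begin{algorithmic}[1]
\INPUT The dual $G^*$ with its lengths and costs, and a number $L>0$.
\OUTPUT A set $F\subseteq E$ and a subgraph $K$ of $G^*$.
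\STATE $K\leftarrow G^*$ and $F\leftarrow\emptyset$.
\WHILE{step (a) or step (b) is possible}
\STATE Perform one of them.\\
(a) Delete from $K$ a vertex of degree one and its edge.\\
(b) Take a thread $P$ of length at least $L$ that lies on a cycle of $K$. Among the edges that meet the middle third of $P$, add a cheapest one to $F$. Delete the edges and inner vertices of $P$ from $K$.
\ENDWHILE
\RETURN $F$ and $K$.
\end{algorithmic}
\end{algorithm}

Both steps of Algorithm~\ref{alg} keep $K$ connected. Each step deletes an edge, and $K$ has $O(|E|^2)$ threads, so the running time is polynomial. The goal of this section is the following lemma.

\begin{lemma}\label{lem:thin}
The set $F$ returned by Algorithm~\ref{alg} is $(3/L)$-thin and $(3/L)$-cheap.
\end{lemma}

We first record what happens to a cycle of the dual.

\begin{lemma}\label{lem:cycle}
Every cycle of $G^*$ either lies in the final graph $K$ or contains a whole thread deleted in step (b). In the second case it has length at least $L$ and contains an edge of $F$.
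\end{lemma}

\begin{proof}
Consider the first step, if any, that deletes an edge of the cycle. Step (a) never deletes an edge that is still on a cycle. So this is a step (b), and the cycle contains its thread.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $e\in F$ be selected from the thread $P$. The edges meeting the middle third of $P$ have total length at least $L/3$, and none is cheaper than $e$. Hence $c_e\le(3/L)\sum_{e'\in P}c_{e'}y_{e'}$. The deleted threads are edge-disjoint, so $F$ is $(3/L)$-cheap.

On each $e\in F$, mark a point that lies in the middle third of its thread. We claim that the marked points are at pairwise distance at least $L/3$. To see this, rebuild $G^*$ from the final $K$ by undoing the steps in reverse order. Restoring a pendant edge changes no distance between old points. A restored thread is attached only at its ends. So any new path between old points traverses the whole thread and has length at least $L$, while the new marked point is at distance at least $L/3$ from all old points. This proves the claim.

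Now let a cycle $C$ of $G^*$ contain $j$ edges of $F$. If $j\ge2$, their marked points divide $C$ into $j$ pieces of length at least $L/3$ each. If $j=1$, then $y(C)\ge L$ by Lemma~\ref{lem:cycle}. In all cases $j\le(3/L)\,y(C)$. Summing over the cycles of a cut, by (D2), shows that $F$ is $(3/L)$-thin.
\end{proof}

\section{Bounding the number of components}\label{sec:count}

Short cycles of $G^*$ may stop the algorithm before $F$ connects $G$. The next lemma shows that few components can remain.

\begin{lemma}\label{lem:count}
Let $G$ be $k$-edge connected and embedded with Euler genus $g$. Run Algorithm~\ref{alg} with $L=k/d$, where $d$ is a positive integer, and let $t$ be the number of components of $(V,F)$. Then either $t=1$ or $(d-5)\,t\le6(g-2)$.
\end{lemma}

\begin{proof}
Suppose $t\ge2$, and let $U_1,\dots,U_t$ be the components. The cut $\delta(U_i)$ contains no edge of $F$. By (D2) and Lemma~\ref{lem:cycle}, it is a nonempty union of cycles of the final graph $K$.

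The graph $K$ is connected and has no vertex of degree one. It is not a single cycle, for that cycle would be $\delta(U_1)$, of length at least $k\ge L$, and step (b) would apply. So $K$ has $p\ge1$ vertices of degree at least three, and these divide its edges into some number $q$ of threads. Counting degrees gives $3p\le2q$, or equivalently $2q\le6(q-p)$. Step (a) preserves $|E(K)|-|V(K)|$, and step (b) lowers it by one. Using (D1) and $t\ge n-|F|$, we get
\[
q-p=|E(K)|-|V(K)|=n-2+g-|F|\le t-2+g.
\]

Each $\delta(U_i)$ is a union of some of the $q$ threads. These lie on cycles of $K$, so they are shorter than $k/d$ because the algorithm has stopped. Since $y(\delta(U_i))\ge k$, there are at least $d+1$ of them. An edge, and hence a thread, belongs to at most two of the cuts $\delta(U_i)$. Therefore
\[
(d+1)\,t\le2q\le6(q-p)\le6(t-2+g).\qedhere
\]
\end{proof}

\section{Thin trees and ATSP}\label{sec:final}

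Put $\beta(g)=15+6\lceil\sqrt{2g}\,\rceil$. On the orientable surface of genus $\gamma$ this is $15+6\lceil2\sqrt\gamma\,\rceil$.

\begin{theorem}\label{thm:tree}
Given a $k$-edge connected graph embedded with Euler genus $g$, one can find in polynomial time a spanning tree that is $\beta(g)/k$-thin and $\beta(g)/k$-cheap.
\end{theorem}

\begin{proof}
Let $s=\lceil\sqrt{2g}\,\rceil$ and run Algorithm~\ref{alg} with $L=k/(s+5)$. By Lemma~\ref{lem:thin}, the set $F$ is $(3s+15)/k$-thin and $(3s+15)/k$-cheap. By Lemma~\ref{lem:count}, either $t=1$ or $st<6g\le3s^2$. In both cases $t-1\le3s$.

While $(V,F)$ is disconnected, take a component $U$ and add to $F$ a cheapest edge of $\delta(U)$. Since every cut has weight at least $k$, this edge on its own is $(1/k)$-thin and $(1/k)$-cheap. At most $3s$ edges are added, so the resulting connected graph is $(6s+15)/k$-thin and $(6s+15)/k$-cheap. The same holds for any of its spanning trees.
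\end{proof}

\begin{remark}
If costs are irrelevant, step (b) can select an edge containing the midpoint of $P$. The proof of Lemma~\ref{lem:thin} then gives thinness $2/L$. For planar graphs this is $10/k$, the constant of~\cite{OS}.
\end{remark}

The tour is obtained by the argument of Asadpour et al.~\cite{AGMOS}, which we include in full.

\begin{theorem}\label{thm:atsp}
Given a solution $x$ of~\eqref{eq:HK} whose support is embedded with Euler genus $g$, one can find in polynomial time a tour of cost at most $\frac32\beta(g)\,c(x)$. The factor is $O(\sqrt\gamma)$ for orientable genus $\gamma\ge1$, and it is $22.5$ for a planar support.
\end{theorem}

\begin{proof}
Write $\beta=\beta(g)$. Apply Theorem~\ref{thm:tree} to the support, with $k=2$, and regard the resulting tree $T$ as a set of arcs. Let $\ell$ be the indicator vector of $T$, and let $u=\ell+\beta x$. For every cut,
\[
\ell(\delta^-(U))\le|T\cap\delta(U)|\le\tfrac\beta2\,x(\delta(U))=\beta\,x(\delta^+(U))\le u(\delta^+(U)).
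\]
By Hoffman's theorem there is a circulation between $\ell$ and $u$. Its cost is at most $c(T)+\beta c(x)\le\frac32\beta\,c(x)$. A cheapest integral circulation $z\ge\ell$ therefore costs no more than this. Taking $z_a$ copies of each arc $a$ gives an Eulerian digraph, which is connected and spanning because it contains $T$. An Euler tour of it is the required tour.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMOS}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi.
\newblock An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\newblock {\em Operations Research}, 65(4):1043--1061, 2017.

\bibitem{ES}
J.~Erickson and A.~Sidiropoulos.
\newblock A near-optimal approximation algorithm for asymmetric TSP on embedded graphs.
\newblock In {\em SoCG}, 2014. arXiv:1304.1810.

\bibitem{GGH}
A.~Galluccio, L.~A. Goddyn, and P.~Hell.
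\newblock High-girth graphs avoiding a minor are nearly bipartite.
\newblock {\em J. Combin. Theory Ser. B}, 83:1--14, 2001.

\bibitem{HY}
M.~Hajiaghayi and C.~Yun.
\newblock A common improved bound for asymmetric TSP and path TSP.
\newblock arXiv:2611.18498, 2026.

\bibitem{KNK}
S.~Khuller, J.~Naor, and P.~Klein.
\newblock The lattice structure of flow in planar graphs.
\newblock {\em SIAM J. Discrete Math.}, 6(3):477--490, 1993.

\bibitem{Mohar}
B.~Mohar.
\newblock Embedding graphs in an arbitrary surface in linear time.
\newblock In {\em STOC}, pages 392--397, 1996.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
\newblock {\em Graphs on Surfaces}.
\newblock Johns Hopkins University Press, 2001.

\bibitem{OpenAI}
OpenAI.
\newblock The strong thin tree conjecture; A polynomial-time construction of strong thin trees.
\newblock Preprints, \url{https://github.com/openai/math}, September 2026.

\bibitem{OS}
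S.~Oveis Gharan and A.~Saberi.
\newblock The asymmetric traveling salesman problem on graphs with bounded genus.
\newblock In {\em SODA}, 2011. arXiv:0909.2849.

\bibitem{Schrijver}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem{STV}
O.~Svensson, J.~Tarnawski, and L.~A. V\'egh.
\newblock A constant-factor approximation algorithm for the asymmetric traveling salesman problem.
\newblock {\em J. ACM}, 67(6), 2020. arXiv:1708.04215.

\bibitem{Vygen}
J.~Vygen.
\newblock Better approximation guarantee for asymmetric TSP.
\newblock arXiv:2603.14334, 2026.

\end{thebibliography}

\appendix
\section{A 5-Approximation Algorithm for Planar Graphs}\label{sec:planar}

In the plane, the tour can be written down by a formula, without thinness or Hoffman's theorem. Direct each dual edge $a$ from the face $a^-$ on the right of the arc $a$ to the face $a^+$ on its left. The circulations of a plane digraph are exactly the vectors $z_a=\psi(a^+)-\psi(a^-)$, where $\psi$ is a function on the faces; see~\cite{KNK}. We will round such a function at a random threshold, after perturbing it along the threads. Extending a function along long threads is a device borrowed from the colouring of graphs with large girth, as in~\cite{GGH}.

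\begin{theorem}
Given a solution $x$ of~\eqref{eq:HK} with planar support, one can find in polynomial time a tour of cost at most $5\,c(x)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} on the dual of the support with $L=2/5$. Lemma~\ref{lem:count}, with $k=2$, $d=5$ and $g=0$, shows that $(V,F)$ is connected. So every cut contains an edge of $F$, and by (D2) and Lemma~\ref{lem:cycle} it contains a whole deleted thread. It therefore suffices to find a cheap integral circulation $z\ge0$ that is positive on some arc of each deleted thread. Such a circulation crosses every cut, so it yields a tour.

We first define a continuous function $f$ from the points of $G^*$ to $[0,L/2]$. It will have slope at most one in absolute value, and it will take both values $0$ and $L/2$ on every deleted thread. Put $f=0$ on the final $K$ and undo the steps in reverse order. On a restored pendant edge let $f$ be constant. On a restored thread whose ends have values $r\le r'$, let $f$ move at unit speed from $r$ down to $0$, up to $L/2$ and down to $r'$, and then stay constant. This needs length $r+L/2+(L/2-r')\le L$, which the thread has.

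Next write $x_a=\phi(a^+)-\phi(a^-)$. The dual edge $a$ has length $x_a$, so $\phi$ extends to $G^*$ with slope exactly one along every directed edge. For $\theta\in[0,1)$ define
\[
\psi=\Bigl\lfloor\theta+\frac{\phi+f}{L}\Bigr\rfloor+\Bigl\lfloor\theta+\frac{\phi-f}{L}\Bigr\rfloor,
\qquad z_a=\psi(a^+)-\psi(a^-).
\]
Both $\phi+f$ and $\phi-f$ are nondecreasing along every directed edge, and hence so is $\psi$. Thus $z$ is a nonnegative integral circulation, and $\psi$ is constant on each edge with $z_a=0$. Where $f=0$, the two floors are equal and $\psi$ is even. Where $f=L/2$, they differ by exactly one and $\psi$ is odd. So $\psi$ is not constant on any deleted thread, and $z$ is positive on one of its arcs.

For uniformly random $\theta$ we have $\mathbb E\lfloor\theta+r\rfloor=r$ for every real $r$. Hence $\mathbb E\psi=2\phi/L=5\phi$, and $\mathbb Ez=5x$. As $\theta$ runs through $[0,1)$, each of the two floors changes at most once at each vertex of $G^*$. So at most $2|V(G^*)|+1$ circulations arise, and the cheapest of them costs at most $5\,c(x)$.
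\end{proof}

\end{document}
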